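\documentclass[a4paper]{amsart}
\usepackage{amsthm,amssymb,amsmath,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}
\newenvironment{proofclaim}[1][Proof of the claim]{\begin{proof}[#1]}{\end{proof}}

\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gin}{g_{\mathrm{in}}}
\newcommand{\gout}{g_{\mathrm{out}}}
\DeclareMathOperator{\cost}{cost}
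\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Monochromatic path partitions in regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Erd\H{o}s, Gy\'arf\'as and Pyber, the number of monochromatic paths needed to partition an $r$-edge-coloured complete graph is bounded in terms of $r$.
We prove a version of this for all regular graphs, with no assumption on density or pseudorandomness.
Namely, every $r$-edge-coloured $d$-regular graph on $n$ vertices can be partitioned into $O(r^2 (n/d) \log^3 d)$ monochromatic paths, which is best possible up to the logarithmic factor.
For regular graphs with a constant spectral gap we obtain the bound $O(r^2 n/d)$, which has the optimal order in each of $r$, $n$ and $d$.
\end{abstract}

\maketitle

\section{Introduction}
Many Ramsey-type theorems about complete graphs have counterparts in sparse graphs.
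These are usually proved for random or strongly pseudorandom hosts, where a sparse form of the regularity method is available.
In this paper we show that, for partitions into monochromatic paths, it is enough that all vertices of the host have the same degree.

A \emph{monochromatic path partition} of an edge-coloured graph is a family of vertex-disjoint monochromatic paths that cover all vertices.\footnote{A single vertex counts as a path. In the results on cycles quoted below, single vertices and edges count as cycles.}
How small can such a family be?
Gerencs\'er and Gy\'arf\'as~\cite{GG67} observed that two paths suffice for $2$-edge-coloured complete graphs, and Gy\'arf\'as~\cite{Gya89} conjectured that $r$ paths suffice for $r$ colours.
Erd\H{o}s, Gy\'arf\'as and Pyber~\cite{EGP91} proved the bound $O(r^2\log r)$, even for cycles.
For large complete graphs this was lowered to $O(r \log r)$ by Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi~\cite{GRSS06}.
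Pokrovskiy~\cite{Pok14} confirmed the conjecture of Gy\'arf\'as for $r=3$, while Li and Wang~\cite{LW26} recently showed that $(1-o(1))r\log\log r$ paths can be necessary.
Bounds that do not depend on the order of the host are also known for balanced complete bipartite graphs~\cite{Hax97}, graphs of bounded independence number~\cite{Sar11} and graphs of large minimum degree~\cite{DP26,KLLP21}.
We refer to the survey~\cite{Gya16} for more background.

All of these hosts are dense.
Lang and Lo~\cite{LL21} went beyond this setting by showing that, for $p \ge 2^9r^5 n^{-1/(2r)}$, with high probability every $r$-edge-colouring of the random graph $G(n,p)$ has a partition into $O(r^4 \log r)$ monochromatic cycles.
Their proof uses the sparse blow-up lemma and the fact that any $r$ vertices have many common neighbours.
For a single colour, much less is required of the host.
Magnant and Martin~\cite{MM09} conjectured that every $d$-regular graph on $n$ vertices can be partitioned into at most $n/(d+1)$ paths, as many as a disjoint union of cliques needs.
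Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser~\cite{CDG+25} proved the bound $2n/(d+1)$, which settled a conjecture of Feige and Fuchs~\cite{FF22}.
Our main result joins these two lines of work.
It shows that insisting on monochromatic paths changes the answer $n/d$ only by a small factor.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that the following holds for all $r \ge 1$ and $d \ge 2$.
Every $r$-edge-coloured $d$-regular graph on $n$ vertices has a partition into at most $C r^2 (n/d)\log^3 d$ monochromatic paths.
\end{theorem}

There is no restriction on how $r$, $d$ and $n$ are related.
Moreover, the proof only uses that the host has a perfect fractional matching with all weights at most $1/d$.
Under a weak expansion condition, the logarithmic factor disappears.

\begin{theorem}\label{thm:expander}
There is a constant $C$ such that the following holds for all $r,d \ge 1$ and $0<\gamma\le 1$.
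Let $G$ be a $d$-regular graph on $n$ vertices whose adjacency matrix has no eigenvalue in the open interval $(-d,-(1-\gamma)d)$.
Then every $r$-edge-colouring of $G$ has a partition into at most $C r^2 n/(\gamma d)$ monochromatic paths.
\end{theorem}

Theorem~\ref{thm:expander} applies with an absolute constant $\gamma$ to complete graphs, balanced complete bipartite graphs and Ramanujan graphs of degree at least three.
By Friedman's theorem~\cite{Fri08}, the same is true for almost all $d$-regular graphs when $d \ge 3$ is fixed.
Adapting a construction of Kor\'andi, Lang, Letzter and Pokrovskiy~\cite{KLLP21}, we show that the term $r^2n/d$ is needed in both theorems.

\begin{proposition}\label{prop:lower}
For every $r \ge 3$ there are infinitely many $d$, and for each of them infinitely many $n$, with the following property.
There is an $r$-edge-coloured $d$-regular graph on $n$ vertices, with all eigenvalues at least $-2d/3$, that has no partition into fewer than $r^2n/(24d)$ monochromatic paths.
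\end{proposition}

Our proofs use neither regularity nor absorption.
The main new tool is a rounding lemma (Lemma~\ref{lem:rounding}), which assigns a colour to each vertex so that every class keeps a well-spread, almost perfect fractional matching in its own colour.

We leave two questions open.
First, we expect that the factor $\log^3 d$ in Theorem~\ref{thm:main} can be removed.
Second, our method produces paths and not cycles, so it does not recover the theorems on cycles mentioned above.
Do Theorems~\ref{thm:main} and~\ref{thm:expander} hold for cycles as well?

\section{Notation}
A \emph{weighting} on a finite set $S$ is a non-negative function $f$ on the unordered pairs of distinct elements of $S$.
If negative values are allowed, we speak of a \emph{signed weighting}.
We put $f(ss)=0$ and $\deg_f(s)=\sum_t f(st)$, and we view $\deg_f$ as a vector in $\RR^S$.
The \emph{support} of $f$ is the graph on $S$ formed by the pairs of non-zero weight.
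A sum over $st$ runs over unordered pairs, and a sum over $s,t$ runs over ordered pairs.
Inequalities between functions are pointwise, and $\log$ is the natural logarithm.

The \emph{concentration} of a weighting $f$ is
\[
\kappa(f)=\sum_{t \in S}\ \max_{s \in S} \frac{f(st)}{\deg_f(s)},
\]
where $0/0=0$.
For example, equal weights on a $d$-regular graph of order $n$ have concentration $n/d$.
To \emph{split} an element $t$ means to replace it by elements $t_1,\dots,t_k$ with $f(st_i)=c_if(st)$ for all $s$, where the $c_i$ are positive and sum to $1$.
The following is immediate from the definition.

\begin{fact}\label{fact:kappa}
We have $\kappa(f) \le |S|$.
The concentration is unchanged by splitting, and by multiplying $f$ by a positive constant.
If $f/2 \le f' \le 3f/2$, then $\kappa(f') \le 3\kappa(f)$.
\end{fact}

Given $\omega\colon S \to [0,1]$ and a weighting $g$ on $S$ with $\deg_g \le \omega$, we define
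\[
\cost_\omega(g)=\sum_{s \in S}\Bigl(\omega(s)-\deg_g(s)+\max_{t \in S} g(st)\Bigr).
\]
So $g$ has small cost if its degrees are close to $\omega$ and its weights are small.

Let $G=(V,E)$ be a graph whose edges are coloured with $[r]=\{1,\dots,r\}$.
The \emph{ports} of a vertex $v$ are the $2r$ triples $(v,c,+)$ and $(v,c,-)$ with $c \in [r]$.
The graph $\hG$ on the set of all ports has the edges $(u,c,+)(v,c,-)$ and $(u,c,-)(v,c,+)$ for each edge $uv$ of colour $c$.
We call these the \emph{lifts} of $uv$.
Note that $\hG$ is bipartite, and that a path of $\hG$ which uses at most one port of each vertex corresponds to a monochromatic path of $G$.
If $G$ is $d$-regular, the \emph{standard weighting} gives weight $1/(2d)$ to every edge of $\hG$.
In this weighting, the degrees of the ports of any vertex sum to $1$.

\section{Proof outline}\label{sec:outline}
We first describe the approach and state four lemmas.
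Our plan is to choose one port of each vertex so that the chosen ports carry a weighting of small cost.
The first lemma turns such a weighting into paths.
It is a weighted form of the bipartite case of the theorem of Christoph et al.~\cite{CDG+25}.

\begin{lemma}\label{lem:paths}
Let $g$ be a weighting on $S$ with bipartite support and $\deg_g \le 1$.
Then the support of $g$ has a partition into at most $2\cost_1(g)$ paths.
\end{lemma}

The standard weighting can have large concentration, because a colour may be rare at some vertices.
The second lemma repairs this by discarding a little weight at each port.

\begin{lemma}\label{lem:decomposition}
Let $0<\tau\le 1$, and let $\ell \le 1/d$ be a weighting on a set of size $N$.
Then there is a weighting $f \le \ell$ with $\kappa(f) \le 3N/(\tau d)$ and $\deg_{\ell-f} \le 2\tau$.
\end{lemma}

It is tempting to let each vertex pick a port independently, with probability equal to its degree.
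However, already in a disjoint union of copies of $K_{d,d}$, this creates imbalances of total size about $n/\sqrt d$.
The third lemma shows that a better choice loses only about as much as the concentration.
We state it for several weightings at once.
If a set is partitioned into \emph{blocks}, then a \emph{transversal} is a subset with exactly one element in each block.

\begin{lemma}\label{lem:rounding}
There is a constant $C_0$ such that the following holds.
Let $\Omega$ be a finite set partitioned into blocks, and let $z^0\colon \Omega \to (0,1]$ have sum $1$ on each block.
For each $j \in [J]$, let $w_j>0$, $\kappa_j \ge 1$ and $\omega_j\colon \Omega \to \{0\}\cup[1/8,1]$, and let $f_j$ be a weighting on $\Omega$ that vanishes inside the blocks and satisfies
\[
\kappa(f_j) \le \kappa_j \quad\text{and}\quad \deg_{f_j}(s)=\omega_j(s)z^0_s \text{ for all } s \in \Omega.
\]
Then there are a transversal $T$ and weightings $g_1,\dots,g_J$ on $T$ such that the support of $g_j$ is contained in that of $f_j$, $\deg_{g_j} \le \omega_j$ and
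\[
\sum_{j \in [J]} w_j \cost_{\omega_j}(g_j) \le C_0 J \sum_{j \in [J]} w_j\kappa_j .
\]
\end{lemma}

We call the elements of $\Omega$ \emph{states}, the weightings $f_j$ \emph{layers}, the $\omega_j$ \emph{demands} and the $w_j$ \emph{prices}.
In our applications, states with $z^0_s=0$ are tacitly deleted.

These three lemmas suffice for Theorem~\ref{thm:expander}, since expansion lets us make up for the weight discarded in Lemma~\ref{lem:decomposition}.
In a general regular graph the discarded edges may be indispensable.
We then apply Lemma~\ref{lem:decomposition} repeatedly, and magnify the $i$th piece by a factor of $2^i$.
After rounding, this piece yields $2^i$ times as many path vertices as we want, so we halve its paths $i$ times.
The last lemma does this with few cuts, and in such a way that a reservoir of vertices can compensate for the change.

\begin{lemma}\label{lem:halving}
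Let $g$ be a weighting on $R$ with $\deg_g \le 7/8$ and $\cost_{7/8}(g) \le M$.
Let $\mu_1,\dots,\mu_t \in \RR^R$ be non-negative vectors with $\|\mu_i\|_1 \le 1$ for all $i$ and $\|\sum_i \mu_i\|_\infty \le 1/4$.
Then there are a sequence $\sigma \in \{-1,1\}^t$ with at most $8M$ sign changes and a signed weighting $\chi$ with $|\chi| \le g$ such that
\[
\Bigl\|\sum_{i \in [t]} \sigma_i\mu_i-\deg_\chi\Bigr\|_1 \le 17M .
\]
\end{lemma}

Lemmas~\ref{lem:paths} and~\ref{lem:decomposition} are proved in Section~\ref{sec:tools}, Lemma~\ref{lem:rounding} in Section~\ref{sec:rounding} and Lemma~\ref{lem:halving} in Section~\ref{sec:halving}.
Proposition~\ref{prop:lower} is proved in Section~\ref{sec:lower}.
Let us now deduce the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:expander}]
We may assume that $G=(V,E)$ is connected.
We begin with a standard consequence of the spectral gap (compare~\cite{Tre12}).
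For every $x \in \RR^V$, there is $x' \in \RR^V$ such that $x'_u+x'_v=x_u+x_v$ for all $uv \in E$ and
\begin{equation}\label{eq:gap}
\sum_{uv \in E}|x_u+x_v| \ge \frac{\gamma d}{2}\|x'\|_1 .
\end{equation}
Indeed, if $G$ is not bipartite, then all eigenvalues are at least $-(1-\gamma)d$.
So each $y \in \{0,\pm1\}^V$ satisfies $\sum_{uv \in E} |y_u+y_v| \ge \frac12\sum_{uv \in E}(y_u+y_v)^2 \ge \gamma d\|y\|_1/2$.
Taking $y=\sgn(x)\one_{\{|x|>\theta\}}$ and integrating over $\theta>0$ gives~\eqref{eq:gap} with $x'=x$.
If $G$ is bipartite, then its second largest eigenvalue is at most $(1-\gamma)d$, so at least $\gamma d|S|/2$ edges leave any set $S$ of at most $n/2$ vertices.
Let $y$ be obtained from $x$ by changing the sign on one side and then subtracting a median.
Integrating over the sets $\{y>\theta\}$ and $\{y<-\theta\}$ gives $\sum_{uv \in E}|y_u-y_v| \ge \gamma d\|y\|_1/2$, and we obtain $x'$ from $y$ by changing the sign back.

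Apply Lemma~\ref{lem:decomposition} to the standard weighting $\ell$ with $\tau=\gamma/(24r)$, and let $f$ be the result.
For $e \in E$, let $\bar f(e)$ be the total $f$-weight of the two lifts of $e$, and let $\bar h(e)=1/d-\bar f(e)$.
Then $\deg_{\bar h} \le 2r \cdot 2\tau=\gamma/6$.
By~\eqref{eq:gap}, every $x \in \RR^V$ satisfies
\[
\sum_{uv \in E}\bar h(uv)|x_u+x_v| \le \frac{\gamma}{6}\|x'\|_1 \le \frac13\sum_{uv \in E}\bigl(\bar f(uv)+\bar h(uv)\bigr)|x_u+x_v| ,
\]
and hence $\langle x,\deg_{\bar h}\rangle \le \frac12\sum_{uv \in E}\bar f(uv)|x_u+x_v|$.
So no hyperplane separates $\deg_{\bar h}$ from the compact convex set $\{\deg_{c\bar f} : c \in [-1/2,1/2]^E\}$.
Thus $\deg_{\bar h}=\deg_{c\bar f}$ for some such $c$.

Let $f'$ be obtained from $f$ by multiplying the weights of both lifts of each edge $e$ by $1+c(e)$.
Then the $f'$-degrees of the ports of any vertex sum to $1$.
By Fact~\ref{fact:kappa}, we have $\kappa(f') \le 3\kappa(f) \le 432r^2n/(\gamma d)$.
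Apply Lemma~\ref{lem:rounding} with the single layer $f'$, with demand and price $1$, and with $z^0=\deg_{f'}$, where the ports of each vertex form a block.
We obtain one port of each vertex and a weighting $g$ on these ports, supported in $\hG$, with $\cost_1(g) \le 432C_0r^2n/(\gamma d)$.
Lemma~\ref{lem:paths} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G=(V,E)$ be the given graph.
Set $L=\lceil\log_2 d\rceil$ and $\kappa=960Lr^2n/d$.
\medskip

\noindent\textbf{Decomposing the standard weighting.}
Let $\ell_0$ be the standard weighting.
For $i=0,\dots,L-1$, apply Lemma~\ref{lem:decomposition} to $\ell_i$ with $\tau=2^{-i}/(160rL)$ to obtain $f_i$, and let $\ell_{i+1}=\ell_i-f_i$.
Let $f_L=\ell_L$, so that $\ell_0=f_0+\dots+f_L$.
Then $\kappa(f_i) \le 2^i\kappa$ for $0 \le i \le L$, where for $i=L$ we use $\kappa(f_L) \le 2rn$.
Write $x_i=\deg_{f_i}$, and let $P_v$ be the set of ports of $v$.
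Since $f_i \le \ell_i$, we have
\begin{equation}\label{eq:level-mass}
\sum_{q \in P_v} 2^ix_i(q) \le \frac{1}{20L} \quad\text{for all } v \in V \text{ and } i \in [L].
\end{equation}
In particular, $m_v \coloneqq \sum_{p \in P_v}x_0(p)$ lies in $(0,1]$.
\medskip

\noindent\textbf{Defining the states and layers.}
The \emph{labels} of a vertex $v$ are the pairs $(i,q) \in [L]\times P_v$ and an additional label $\ast$.
Set $\pi_v(i,q)=2^ix_i(q)$, $\theta(i,q)=2^{-i}$ and $\theta(\ast)=0$.
Choose $\pi_v(\ast)$ so that $\sum_\lambda \pi_v(\lambda)=1-8m_v/9$.
This value is positive by~\eqref{eq:level-mass}.
As $\sum_\lambda\pi_v(\lambda)\theta(\lambda)=1-m_v$, we have
\begin{equation}\label{eq:labels}
\sum_\lambda \pi_v(\lambda)\bigl(1-\theta(\lambda)\bigr)=m_v/9 .
\end{equation}

The block of $v$ consists of a \emph{reservoir state} $[p]$ for each $p \in P_v$, and a \emph{labelled state} $[p,\lambda]$ for each $p \in P_v$ and each label $\lambda$ of $v$.
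In both cases we call $p$ the \emph{main port}.
Put
\[
z^0_{[p]}=\tfrac89 x_0(p) \quad\text{and}\quad z^0_{[p,\lambda]}=\pi_v(\lambda)x_0(p)/m_v .
\]
These values sum to $1$ on each block.
We define $L+2$ layers, in which all demands that are not mentioned are zero.
\begin{itemize}
\item The \emph{inner layer} is $\frac79f_0$, placed on the reservoir states.
These have demand $7/8$.
The concentration is at most $\kappa$, and the price is $1$.
\item For the \emph{outer layer}, take a new copy $q'$ of each port $q$, and give each pair $[p]q'$ the weight $f_0(pq)/9$.
By~\eqref{eq:labels}, we can split $q'$ into the states $[q,\lambda]$ so that $[q,\lambda]$ has degree $(1-\theta(\lambda))z^0_{[q,\lambda]}$.
Thus reservoir states have demand $1/8$, and $[q,\lambda]$ has demand $1-\theta(\lambda)$.
The concentration is at most $2\kappa$, and the price is $1$.
\item For $i \in [L]$, \emph{layer $i$} is obtained from $2^if_i$ by splitting each port $q$ into the states $s=[p,(i,q)]$, so that $s$ has degree $z^0_s$.
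These states have demand $1$.
The concentration is at most $2^i\kappa$, and the price is $2^{-i}$.
\end{itemize}

Lemma~\ref{lem:rounding} selects one state for each vertex, and we identify each vertex with its state.
We obtain weightings $\gin,\gout,g_1,\dots,g_L$ on $V$ whose costs, multiplied by the prices, add up to at most
\[
M \coloneqq C_0(L+2)(L+3)\kappa .
\]
It suffices to partition $V$ into at most $52M$ monochromatic paths.

Let $R$ be the set of vertices in a reservoir state, and let $Z=V \sm R$.
For $v \in Z$ with label $\lambda$, write $\theta(v)=\theta(\lambda)$.
Let $Z_i=\{v \in Z: \theta(v)=2^{-i}\}$, so $Z_0=\emptyset$.
For $i \in [L]$, the support of $g_i$ lies in $Z_i$, and it is a subgraph of $\hG$ if we represent each vertex by the port in its label.
So Lemma~\ref{lem:paths} partitions $Z_i$ into $p_i$ monochromatic paths, where $\sum_{i \in [L]} 2^{-i}p_i \le 2M$.
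For $v \in Z$, define $\mu_v \in \RR^R$ by
\[
\mu_v(u)=\gout(uv)/(1-\theta(v)).
\]
Then $\|\mu_v\|_1 \le 1$, and $\|\sum_{v \in Z}\mu_v\|_\infty \le 1/4$ because $\theta \le 1/2$.
\medskip

\noindent\textbf{Halving the paths.}
We define sets $U_L,\dots,U_0$, where $U_i \subseteq Z_i \cup \dots \cup Z_L$ comes with a partition into $q_i$ monochromatic paths.
Let $U_L=Z_L$ and $q_L=p_L$.
Given $U_i$ with $i \ge 1$, list its vertices path by path, following each path from one end to the other.
Apply Lemma~\ref{lem:halving} to $\gin$ and the vectors $\mu_v$ with $v \in U_i$, in this order.
We obtain $\sigma^i\colon U_i \to \{-1,1\}$ and $\chi_i$.
Cutting the paths at the sign changes leaves at most $q_i+8M$ paths.
After negating both $\sigma^i$ and $\chi_i$ if necessary, at most half of these have sign $1$.
Let $U_{i-1}$ consist of these paths and the paths of $Z_{i-1}$.
Thus $q_{i-1} \le (q_i+8M)/2+p_{i-1}$, with $p_0=0$.
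It follows that $U \coloneqq U_0$ is partitioned into
\[
q_0 \le \sum_{i \in [L]} 2^{-i}(p_i+8M) \le 10M
\]
monochromatic paths.

Extend each $\sigma^i$ by zero to $Z$.
Then $2^{-i}\sigma^i=2^{-(i-1)}(\one_{U_{i-1}}-\one_{Z_{i-1}})-2^{-i}\one_{U_i}$, and summing gives $\sum_{i \in [L]} 2^{-i}\sigma^i=\one_U-\theta$.
Hence $\chi=\sum_{i \in [L]} 2^{-i}\chi_i$ satisfies $|\chi| \le \gin$ and
\begin{equation}\label{eq:error}
\Bigl\|\sum_{v \in Z}\bigl(\one_U(v)-\theta(v)\bigr)\mu_v-\deg_\chi\Bigr\|_1 \le 17M .
\end{equation}

\noindent\textbf{Covering the remaining vertices.}
Define a weighting $g$ on $V \sm U$ by $g=\gin+\chi$ inside $R$, by $g(uv)=\mu_v(u)$ for $u \in R$ and $v \in Z \sm U$, and by $g=0$ elsewhere.
Note that $0 \le g \le 2\gin+2\gout$, so $\sum_v\max_u g(uv) \le 2M$.
By~\eqref{eq:error}, the restrictions of $\deg_g$ and $\deg_{\gin}+\deg_{\gout}$ to $R$ are at $\ell_1$-distance at most $17M$.
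For $v \in Z \sm U$, we have $0 \le 1-\deg_g(v) \le 2(1-\theta(v)-\deg_{\gout}(v))$.
Therefore
\[
\sum_{v \in V \sm U}|1-\deg_g(v)| \le 19M .
\]
Decreasing a weight at a vertex of degree more than $1$ does not increase this sum.
So we may pass to a weighting $g' \le g$ with $\deg_{g'} \le 1$ and $\cost_1(g') \le 21M$.
If we represent each vertex by its main port, then the support of $g'$ is a subgraph of $\hG$.
By Lemma~\ref{lem:paths}, the set $V \sm U$ has a partition into at most $42M$ monochromatic paths, as required.
\end{proof}

\section{Combinatorial tools}\label{sec:tools}
In this section we prove Lemmas~\ref{lem:paths} and~\ref{lem:decomposition}.
The first proof is the rotation argument of Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser~\cite{CDG+25}, carried out with weights.

\begin{proof}[Proof of Lemma~\ref{lem:paths}]
Let $H$ be the support of $g$, with parts $X$ and $Y$.
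Put $D=\sum_s(1-\deg_g(s))$ and $a(s)=\max_t g(st)$.
A \emph{linear forest} is a spanning subgraph of $H$ whose components are paths, and it is \emph{maximum} if it has as many edges as possible.
All maximum linear forests $F$ have the same number $p$ of paths, and the same value of $p_X=\sum_{u \in X}(2-\deg_F(u))$.
Since $p_X+p_Y=2p$, we may assume that $p_X \ge p$.

A pair $(F,B)$ is \emph{admissible} if $F$ is a maximum linear forest and $B\colon X \to \{0,1,2\}$ satisfies $\deg_F(u)+B(u) \le 2$ for all $u \in X$.
We call $u$ \emph{loose} if this inequality is strict.
A \emph{rotation} replaces an edge $vw$ of $F$ with $v \in Y$ by an edge $vu$ of $H$ outside $F$, where $u$ is loose, provided that the result $F'$ is a linear forest.
Then $(F',B)$ is admissible and $w$ is loose in it.
Let $\cF(F,B)$ be the set of forests obtained from $F$ by sequences of rotations.
Let $C(F,B)$ be the set of vertices of $X$ that are loose in at least one of them.
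Write $|B|=\sum_u B(u)$.

\begin{claim}
If $(F,B)$ is admissible and $|B|<p_X-2D$, then there is an admissible pair $(F',B')$ with $|B'|=|B|+1$ and
\[
\sum_{u \in C(F',B')}a(u)<\sum_{u \in C(F,B)}a(u)-\frac12 .
\]
\end{claim}
\begin{proofclaim}
Let $\cF=\cF(F,B)$ and $C=C(F,B)$.
For $v \in Y$, let $c(v)$ be the number of edges of $F$ from $v$ to $C$, and let $g(v,C)=\sum_{u \in C}g(uv)$.
Rotations do not change $c(v)$.
Moreover,
\[
\sum_{v \in Y}c(v) \le 2|C|-(p_X-|B|)<2|C|-2D \le \sum_{v \in Y}2g(v,C).
\]
Fix $v \in Y$ with $c(v)<2g(v,C) \le 2$.
Then $v$ has a neighbour in $C$.

Consider any $F' \in \cF$ and any $u \in N_H(v)$ that is loose in $F'$.
Suppose that $c(v)=0$.
Then $uv \notin F'$, and $F'+uv$ is not a linear forest, by maximality.
We can repair this by deleting an edge of $F'$ at $v$, chosen on the new cycle if there is one.
This is a rotation that changes $c(v)$, which is impossible.
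Hence $c(v)=1$ and $g(v,C)>1/2$.

Now delete from $F'$ the edge from $v$ to $X \sm C$, if there is one, and let $Q$ be the resulting path that ends in $v$.
If $u \notin Q$, then adding $uv$ yields either a larger linear forest than $F'$, or a rotation of $F'$ that changes $c(v)$.
So $u$ is the other end of $Q$.
We have shown that, in each forest of $\cF$, at most one vertex of $N_H(v)$ is loose, and such a vertex has degree $1$.

Choose $F' \in \cF$ with a loose vertex $u \in N_H(v)$, and let $B'=B+\one_{\{u\}}$.
Then $\cF(F',B') \subseteq \cF$, and $u$ is loose with respect to $B$ in every forest of $\cF(F',B')$.
By the previous paragraph, no vertex of $N_H(v)$ is loose with respect to $B'$ in such a forest.
So $C(F',B') \subseteq C \sm N_H(v)$.
The claim follows, since the sum of $a$ over $C \cap N_H(v)$ is at least $g(v,C)>1/2$.
\end{proofclaim}

Starting from $B=0$, we can apply the claim at least $p_X-2D$ times.
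Therefore $p \le p_X \le 2D+2\sum_s a(s)=2\cost_1(g)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decomposition}]
Call an element \emph{big} if its degree in $\ell$ exceeds $2\tau$, and \emph{small} otherwise.
Below, $p$ ranges over the small elements and $q$ over the big ones.
Given non-negative numbers $\alpha=(\alpha_q)$, let $s_p$ be the least $s \ge 0$ such that
\[
\sum_q \frac{\ell(pq)\alpha_q}{1+s\alpha_q} \le 1 .
\]
The left side is either identically zero or strictly decreasing to zero in $s$, so $s_p$ depends continuously on $\alpha$.
Let $\lambda_q=\sum_p \ell(pq)/(1+s_p\alpha_q)$, and note that $\sum_q\alpha_q\lambda_q \le N$.
Hence the continuous map $\alpha \mapsto (1+\alpha_q\lambda_q/\tau)_q$ sends the simplex $\{\alpha \ge 0: \sum_q\alpha_q \le 2N/\tau\}$ to itself.
By Brouwer's theorem it has a fixed point $\alpha$.
There we have $\alpha_q(1-\lambda_q/\tau)=1$, so $\lambda_q<\tau$ for all $q$.

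Let $f=\ell$ on pairs of big elements, let $f=0$ on pairs of small elements, and let
\[
f(pq)=\ell(pq)\,\frac{s_p\alpha_q}{1+s_p\alpha_q}.
\]
A big element $q$ loses weight $\lambda_q<\tau$, and a small element loses at most $2\tau$.
In particular, $\deg_f(q)>\tau$, so $f(qt)/\deg_f(q) \le 1/(\tau d)$ for all $t$.
By the choice of $s_p$, we have $\deg_f(p)=s_p$, so $f(pq)/\deg_f(p) \le \alpha_q/d$.
Thus $\kappa(f) \le N/(\tau d)+\sum_q\alpha_q/d \le 3N/(\tau d)$.
\end{proof}

\section{Proof of Lemma~\ref{lem:rounding}}\label{sec:rounding}
We minimise a potential function over all fractional transversals.
For each layer, the potential measures how much the natural weights have to be adjusted to meet the demands, and it has concave terms that favour integral points.
A layer of small concentration has few eigenvalues close to $-1$, so it adapts cheaply to every perturbation in a subspace of small codimension.
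If the minimiser were far from integral, a trace estimate would give a direction of negative curvature in this subspace.
Arguments that find a good direction for a potential by counting dimensions are familiar from discrepancy theory, see for instance~\cite{EJ26,LWZ24,PV22}.
\medskip

\noindent\textbf{Defining the potential.}
Set $A=10^5$ and $K=240$.
We prove the lemma with $C_0=23A$.
Let $\cP$ be the polytope of all $z \in [0,1]^\Omega$ with sum $1$ on each block.
Its vertices are the indicator vectors of the transversals.
For $z \in \cP$, let $m(z)=\sum_s z_s(1-z_s)$.
For $j \in [J]$, put
\[
h_j(st)=\frac{f_j(st)}{z^0_sz^0_t} \quad\text{and}\quad a_j(t)=\max_s h_j(st).
\]
Since $\deg_{f_j} \le z^0$, we have $\langle a_j,z^0\rangle \le \kappa(f_j) \le \kappa_j$.

For $x,y \ge 0$, let $D(x,y)=x\log(x/y)-x+y$, where $D(0,y)=y$, and $D(x,0)=\infty$ for $x>0$.
This function is non-negative and lower semicontinuous.
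By Taylor's theorem,
\begin{equation}\label{eq:D}
(x-y)^2 \le 2e^2y\,D(x,y) \quad\text{whenever } 0 \le x \le e^2y .
\end{equation}
For $z \in \cP$, define
\begin{equation}\label{eq:E}
E_j(z)=\min_\phi\ \Bigl[\sum_{st}D\bigl(\phi(st),h_j(st)z_sz_t\bigr)+\sum_s\bigl(\omega_j(s)z_s-\deg_\phi(s)\bigr)\Bigr],
\end{equation}
where $\phi$ ranges over the weightings on $\Omega$ with $\deg_\phi(s) \le \omega_j(s)z_s$ for all $s$.
By compactness, the minimum is attained and $E_j$ is lower semicontinuous.
Taking $\phi=0$ shows that $E_j$ is finite, and taking $\phi=f_j$ shows that $E_j(z^0)=0$.
The derivative of the expression in~\eqref{eq:E} with respect to $\phi(st)$ is $\log\bigl(\phi(st)/(h_j(st)z_sz_t)\bigr)-2$, and we are always allowed to decrease a weight.
So every optimal $\phi$ satisfies
\begin{equation}\label{eq:cap}
\phi(st) \le e^2h_j(st)z_sz_t \le e^2a_j(t)z_sz_t .
\end{equation}

For $m \ge 0$, let
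\[
\rho(m)=2-\sum_{j \in [J]}\frac{A\kappa_j}{m+AJ\kappa_j},
\]
so $\rho$ is increasing and $1 \le \rho \le 2$.
Put
\[
B_j(z)=1+E_j(z)+K\sum_s a_j(s)z_s(1-z_s).
\]
Let $F_j(z)=\rho(m(z))B_j(z)$ if $\langle a_j,z\rangle \le \kappa_j$, and $F_j(z)=\infty$ otherwise.
Note that
\begin{equation}\label{eq:start}
F_j(z^0) \le 2(1+K)\kappa_j \le A\kappa_j .
\end{equation}

For a transversal $T$, let $M_j(T)$ be the minimum of $\cost_{\omega_j}(g)$ over all weightings $g$ on $T$ with $\deg_g \le \omega_j$ whose support is contained in that of $f_j$.
Exchanging one state of $T$ increases $M_j(T)$ by at most $2$, as we can delete all weights at the old state.
Therefore the concave function
\[
\hM_j(z)=\min_T\ \Bigl[M_j(T)+2\sum_{s \in T}(1-z_s)\Bigr]
\]
agrees with $M_j$ on the vertices of $\cP$.
Our potential is
\[
\Phi(z)=\sum_{j \in [J]}w_j\min\bigl\{F_j(z),\ \hM_j(z)-22AJ\kappa_j\bigr\}.
\]
As $\Phi$ is lower semicontinuous, it has a minimiser $z \in \cP$, which we fix from now on.
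Write $m=m(z)$.
Call $j$ \emph{active} if $F_j(z) \le \hM_j(z)-22AJ\kappa_j$, and let $\cA$ be the set of active indices.

If $\cA=\emptyset$, then $\Phi(z) \le \Phi(z^0)$ and~\eqref{eq:start} give $\sum_jw_j\hM_j(z) \le 23AJ\sum_jw_j\kappa_j$.
The concave function $\sum_jw_j\hM_j$ attains its minimum at a vertex of $\cP$, and the lemma follows.
So suppose that $\cA \neq \emptyset$.
We will derive a contradiction.
For each $j \in \cA$, we have $\langle a_j,z\rangle \le \kappa_j$, and we fix an optimal weighting $\phi_j$ in~\eqref{eq:E}.

\begin{claim}\label{cl:fractional}
We have $m \ge AJ\kappa_j$ for every $j \in \cA$.
\end{claim}
\begin{proofclaim}
Let $T$ contain a state with largest $z_s$ from each block.
Then $\sum_{s \in T}(1-z_s) \le m$.
Let $T'=\{s: z_s>1/2\} \subseteq T$, and note that $\sum_{s \notin T'}z_s \le 2m$.
Let $g$ be the weighting on $T$ that equals $\phi_j$ inside $T'$ and vanishes elsewhere.
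Since $\deg_{\phi_j} \le z$, the degree sum of $g$ is smaller than that of $\phi_j$ by at most $4m$.
Also $\sum_{s \in T}\omega_j(s) \le \sum_s\omega_j(s)z_s+m$.
Hence
\[
\sum_{s \in T}\bigl(\omega_j(s)-\deg_g(s)\bigr) \le E_j(z)+5m .
\]
By~\eqref{eq:cap}, we have $\sum_{t}\max_s g(st) \le e^2\sum_{t \in T'}a_j(t) \le 2e^2\kappa_j \le 15\kappa_j$.
Thus $\hM_j(z) \le E_j(z)+7m+15\kappa_j$.
On the other hand, $E_j(z) \le F_j(z) \le \hM_j(z)-22AJ\kappa_j$, and the claim follows.
\end{proofclaim}

Let $\kappa_*=\sum_{j \in \cA}\kappa_j$.
Claim~\ref{cl:fractional} implies that
\begin{equation}\label{eq:kappastar}
1 \le \kappa_* \le \frac mA \quad\text{and}\quad \rho'(m) \ge \sum_{j \in \cA}\frac{A\kappa_j}{(2m)^2}=\frac{A\kappa_*}{4m^2}.
\end{equation}

\noindent\textbf{Perturbing one layer.}
From now on we ignore the states with $z_s=0$.
A \emph{direction} is a vector $x$ on the remaining states that has sum $0$ on each block.
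So $z+\eps x \in \cP$ when $|\eps|$ is small.
We write $\xi_s=x_s/z_s$.
For $j \in \cA$, let $X_j$ be the set of states with $\deg_{\phi_j}(s)=\omega_j(s)z_s>0$, and define
\[
Q_j(x)=2\sum_{s \in X_j}\frac{\bigl(\sum_t\phi_j(st)\xi_t\bigr)^2}{\deg_{\phi_j}(s)}
\quad\text{and}\quad
\Gamma_j(st)=h_j(st)-\frac{\phi_j(st)}{z_sz_t}.
\]
By~\eqref{eq:cap}, and since non-zero demands are at least $1/8$,
\begin{equation}\label{eq:transition}
\frac{\phi_j(st)}{\deg_{\phi_j}(s)} \le 60\,a_j(t)z_t \quad\text{for all } s \in X_j \text{ and all } t.
\end{equation}

\begin{claim}\label{cl:perturb}
For each $j \in \cA$, there is a space of directions, of codimension at most $240\kappa_j$, such that every $x$ in it satisfies
\[
E_j(z+\eps x) \le E_j(z)+c\,\eps+\frac{\eps^2}{2}\Bigl(Q_j(x)+\sum_{s,t}\Gamma_j(st)x_sx_t\Bigr)+O(|\eps|^3)
\]
as $\eps \to 0$, for some real number $c=c(j,x)$.
\end{claim}
\begin{proofclaim}
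Write $\phi=\phi_j$, $X=X_j$ and $d_s=\deg_\phi(s)$.
Equip $\RR^X$ with the inner product $\langle b,b'\rangle_d=\sum_s d_sb_sb'_s$.
The matrix $P=(\phi(st)/d_s)_{s,t \in X}$ is self-adjoint for this inner product.
By~\eqref{eq:transition},
\[
\tr P^2=\sum_{t \in X}\sum_{s \in X}\frac{\phi(st)}{d_s}\cdot\frac{\phi(st)}{d_t} \le \sum_t 60\,a_j(t)z_t \le 60\kappa_j .
\]
So $P$ has at most $240\kappa_j$ eigenvalues below $-1/2$, counted with multiplicity.
Given $x$, define $y \in \RR^X$ by $y_s=\sum_t\phi(st)\xi_t/d_s$, where $t$ ranges over all states.
We require that $y$ is orthogonal to the eigenvectors of these eigenvalues.
Then there is $b \in \RR^X$ with $(I+P)b=y$ and $\langle b,y\rangle_d \le 2\langle y,y\rangle_d=Q_j(x)$.
Setting $b_s=0$ for $s \notin X$, we get
\begin{equation}\label{eq:response}
\sum_{st}\phi(st)(b_s+b_t)^2=\langle b,(I+P)b\rangle_d \le Q_j(x).
\end{equation}

Let $\phi^\eps(st)=\phi(st)(1+\eps\alpha_{st})$, where $\alpha_{st}=\xi_s+\xi_t-b_s-b_t$.
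For $s \in X$, the equation $(I+P)b=y$ gives
\[
\deg_{\phi^\eps}(s)=d_s(1+\eps\xi_s)=\omega_j(s)(z_s+\eps x_s).
\]
Every other state either has $d_s<\omega_j(s)z_s$, or has degree $0$ for all $\eps$.
So, for small $|\eps|$, we may use $\phi^\eps$ in~\eqref{eq:E} to bound $E_j(z+\eps x)$.
The second sum in~\eqref{eq:E} is then affine in $\eps$.
In the first sum, the term of a pair $st$ is smooth in $\eps$, and its second derivative at $0$ is
\begin{multline*}
\phi(st)\bigl(\alpha_{st}^2-2\alpha_{st}(\xi_s+\xi_t)+\xi_s^2+\xi_t^2\bigr)+2h_j(st)z_sz_t\xi_s\xi_t\\
=\phi(st)(b_s+b_t)^2+2\Gamma_j(st)x_sx_t .
\end{multline*}
(This includes the case $\phi(st)=0$.)
Summing over all pairs and using~\eqref{eq:response} proves the claim.
\end{proofclaim}

\noindent\textbf{The second-order condition.}
Put
\begin{gather*}
\beta=\frac{\rho'(m)}{\rho(m)}\sum_{j \in \cA}w_jB_j(z)>0, \qquad N_s=\beta+K\sum_{j \in \cA}w_ja_j(s),\\
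Q=\sum_{j \in \cA}w_jQ_j, \qquad \Gamma=\sum_{j \in \cA}w_j\Gamma_j,
\end{gather*}
and consider the quadratic form
\[
\cH(x)=Q(x)+\sum_{s,t}\Gamma(st)x_sx_t-2\sum_sN_sx_s^2 .
\]
Let $W$ be the space of directions $x$ that lie in all the spaces of Claim~\ref{cl:perturb} and satisfy $\langle z,x\rangle=0$ and $\langle a_j,x\rangle=0$ for all $j \in \cA$.
Its codimension among all directions is at most $240\kappa_*+1+|\cA| \le 242\kappa_*$.

Let $x \in W$.
Then $m(z+\eps x)=m-\eps^2\sum_sx_s^2$, and $\langle a_j,z+\eps x\rangle \le \kappa_j$ for $j \in \cA$.
We bound $\Phi(z+\eps x)$ from above as follows.
For active $j$, we use the term $F_j$ and Claim~\ref{cl:perturb}.
For all other $j$, we use the term with $\hM_j$, which is at most an affine function that agrees with it at $z$.
This gives
\[
\Phi(z+\eps x)+\Phi(z-\eps x)-2\Phi(z) \le \eps^2\rho(m)\cH(x)+O(|\eps|^3).
\]
Since $z$ minimises $\Phi$, we conclude that
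\begin{equation}\label{eq:psd}
\cH(x) \ge 0 \quad\text{for all } x \in W .
\end{equation}

\noindent\textbf{Counting negative eigenvalues.}
In each block, list the states in non-increasing order of $z_s$.
Pair the first with the second, the third with the fourth, and so on.
For such a pair $i=(s,s')$, let $\zeta_i=z_{s'} \le 1/2$ and
\[
e_i=\Bigl(\frac{\zeta_i}{N_s+N_{s'}}\Bigr)^{1/2}\bigl(\one_{\{s\}}-\one_{\{s'\}}\bigr).
\]
A block whose largest value is $z_{\max}$ contributes at least $(1-z_{\max})/2$ to $\sum_i\zeta_i$, and at most $1-z_{\max}^2 \le 2(1-z_{\max})$ to $m$.
Hence $\sum_i\zeta_i \ge m/4$.

The $e_i$ are directions with disjoint supports.
The matrix of $\cH$ on their span, in this basis, is
\[
\mathbf H=\mathbf Q+\mathbf G-2\operatorname{diag}(\zeta),
\]
where $\mathbf Q$ is the positive semidefinite matrix of $Q$ and $\mathbf G$ is the matrix of $\Gamma$.
By~\eqref{eq:psd}, the number $\nu$ of negative eigenvalues of $\mathbf H$ is at most $242\kappa_*$.

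If $x$ is supported on two states, then~\eqref{eq:transition} and $\deg_{\phi_j} \le z$ give
\[
Q_j(x) \le 4\sum_t\xi_t^2\sum_{s \in X_j}\frac{\phi_j(st)^2}{\deg_{\phi_j}(s)} \le K\sum_ta_j(t)x_t^2 .
\]
Thus $\mathbf Q_{ii} \le \zeta_i$.
The diagonal of $\mathbf G$ is zero, since $\Gamma$ vanishes inside the blocks.
Therefore
\begin{equation}\label{eq:trace}
\tr\mathbf H \le -\sum_i\zeta_i \le -m/4 .
\end{equation}

Next we bound the Frobenius norm $\|\mathbf G\|_F$.
Write $D_j(st)=D(\phi_j(st),h_j(st)z_sz_t)$.
By~\eqref{eq:D} and~\eqref{eq:cap}, we have $z_sz_t\Gamma_j(st)^2 \le 2e^2h_j(st)D_j(st)$.
Since $\sum_{j \in \cA}w_jh_j(st) \le N_t/K$, the Cauchy--Schwarz inequality yields
\[
z_sz_t\Gamma(st)^2 \le \frac{2e^2N_t}{K}\sum_{j \in \cA}w_jD_j(st).
\]
Each entry of $\mathbf G$ is a sum of four terms, and $\zeta_i$ is at most the value of $z$ on either state of the pair $i$.
Using also $N_s \ge \beta$ and $\sum_{s,t}D_j(st) \le 2B_j(z)$, we obtain
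\begin{equation}\label{eq:frobenius}
\|\mathbf G\|_F^2 \le 4\sum_{s,t}\frac{z_sz_t\Gamma(st)^2}{N_sN_t}
\le \frac{16e^2}{K}\cdot\frac{\rho(m)}{\rho'(m)} \le \frac{1}{\rho'(m)}
\overset{\eqref{eq:kappastar}}{\le} \frac{4m^2}{A\kappa_*}.
\end{equation}

Finally, let $\Pi$ be the orthogonal projection onto the span of the eigenvectors of $\mathbf H$ with negative eigenvalue.
As $\mathbf Q$ is positive semidefinite and $2\zeta_i \le 1$, we have
\[
\tr\mathbf H \ge \tr(\Pi\mathbf H) \ge -\nu-\sqrt\nu\,\|\mathbf G\|_F .
\]
Together with $\nu \le 242\kappa_*$, \eqref{eq:kappastar}, \eqref{eq:trace} and~\eqref{eq:frobenius}, this gives
\[
\frac m4 \le \Bigl(\frac{242}{A}+2\sqrt{\frac{242}{A}}\Bigr)m<\frac m8 .
\]
This contradiction proves Lemma~\ref{lem:rounding}. \qed

\section{Proof of Lemma~\ref{lem:halving}}\label{sec:halving}
We parametrise the ways of cutting an interval by a sphere, as in the theorem of Hobby and Rice~\cite{HR65} and in necklace splitting~\cite{AW86}.
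(See~\cite{HST26} for a recent use of necklace splitting on paths for rounding.)
Here we need to control far more coordinates than we can afford cuts.
We therefore apply the Borsuk--Ulam theorem to a dual solution, and finish with an estimate of Cheeger type.

\begin{proof}[Proof of Lemma~\ref{lem:halving}]
Let $\delta=7/8-\deg_g$, and let $\mathbf A$ be the symmetric matrix $(g(uv))_{u,v \in R}$.
We have $\tr\mathbf A^2 \le \sum_v\max_ug(uv) \le M$.
So the span $W$ of the eigenvectors of $\mathbf A$ with eigenvalue below $-3/8$ has dimension $k \le 8M$.
Consider the centrally symmetric compact convex set
\[
\cZ=\{\deg_\chi+\eta: |\chi| \le g,\ |\eta| \le \delta\} \subseteq \RR^R .
\]
For $\varphi \in \RR^R$, the maximum of $\langle\varphi,\cdot\rangle$ over $\cZ$ is
\[
h(\varphi)=\sum_{uv}g(uv)|\varphi_u+\varphi_v|+\sum_v\delta_v|\varphi_v| .
\]
Let $\psi=\psi(\varphi)$ be given by $\psi_v=\sgn(\varphi_v)|\varphi_v|^{1/2}$.
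Distinguishing equal and opposite signs, we see that $(\psi_u+\psi_v)^2 \le 2|\varphi_u+\varphi_v|$.
So if $\psi$ is orthogonal to $W$, then
\begin{equation}\label{eq:cheeger}
\begin{split}
2h(\varphi) &\ge \sum_{uv}g(uv)(\psi_u+\psi_v)^2+\sum_v\delta_v\psi_v^2\\
&=\tfrac78\|\psi\|_2^2+\langle\psi,\mathbf A\psi\rangle \ge \tfrac12\|\psi\|_2^2=\tfrac12\|\varphi\|_1 .
\end{split}
\end{equation}

For a point $x=(x_0,\dots,x_k)$ of the unit sphere $S^k$, divide $[0,t]$ into consecutive intervals of lengths $x_0^2t,\dots,x_k^2t$, and give the $j$th interval the sign of $x_j$.
Let $s_i(x) \in [-1,1]$ be the integral of this sign over $[i-1,i]$, and let $y(x)=\sum_is_i(x)\mu_i$.
Note that $\|y(x)\|_\infty \le 1/4$.
Let $y^*(x)$ be the point of $\cZ$ nearest to $y(x)$ in the Euclidean norm, and let $\varphi(x)=y(x)-y^*(x)$.
The orthogonal projection of $\psi(\varphi(x))$ onto $W$ is an odd continuous function of $x$.
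By the Borsuk--Ulam theorem, it vanishes at some $x \in S^k$, which we now fix.

The nearest point $y^*$ maximises $\langle\varphi,\cdot\rangle$ over $\cZ$.
Hence
\[
\|\varphi\|_2^2+h(\varphi)=\langle\varphi,y\rangle \le \tfrac14\|\varphi\|_1 \overset{\eqref{eq:cheeger}}{\le} h(\varphi).
\]
So $\varphi=0$, that is, $y \in \cZ$.
Thus there is $\chi$ with $|\chi| \le g$ and $\|y-\deg_\chi\|_1 \le \|\delta\|_1 \le M$.

Let $\sigma_i$ be the sign immediately to the right of the point $i-1$.
Then $\sigma$ has at most $k$ sign changes, and $\sigma_i=s_i(x)$ for all but at most $k$ indices $i$.
It follows that $\|\sum_i\sigma_i\mu_i-\deg_\chi\|_1 \le 2k+M \le 17M$.
\end{proof}

\section{Proof of Proposition~\ref{prop:lower}}\label{sec:lower}
Let $s \ge r/2$ be the largest even number below $r$, and let $d$ be a multiple of $s$ that is large in terms of $r$.
View $[s]\times[s]$ as the edge set of $K_{s,s}$.
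Let $X$ contain four vertices for each matching of size $s/2$ in $K_{s,s}$.
Let $W$ be a further set of $2d$ vertices, divided into equal parts $W_1,\dots,W_s$.
For each $x \in X$ and each pair $(i,c)$ in the matching of $x$, join $x$ to all of $W_i$ in colour $c$.
Then each $x \in X$ has degree $d$, and by symmetry each vertex of $W$ has $|X|/2$ neighbours in $X$.
On $W$, place the $t$th power of a Hamilton cycle in colour $r$, where $2t=d-|X|/2$.
The resulting graph $G$ is $d$-regular and has at most $3d$ vertices.

Apart from $2t$, the eigenvalues of $G[W]$ are of the form $\sin((2t+1)\theta)/\sin\theta-1$ with $0<\theta \le \pi/2$.
The quotient is negative only if $\theta>\pi/(2t+1)$, in which case $\sin\theta>2/(2t+1)$.
So these eigenvalues are at least $-t-3/2 \ge -d/2$.
The edges at $X$ form a graph of spectral radius at most $\sqrt{d|X|} \le d/6$.
Hence all eigenvalues of $G$ are at least $-2d/3$.

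For $(i,c) \in [s]\times[s]$, the edges of colour $c$ at $W_i$ form a monochromatic component $H_{i,c}$, and every monochromatic path that meets $X$ lies in one of these components.
Given a monochromatic path partition, choose such a component for each path that meets $X$, and let $F$ be the set of chosen pairs $(i,c)$.
Then $F$ meets every matching of size $s/2$.
By K\H{o}nig's theorem, the edges of $K_{s,s}$ outside $F$ are covered by fewer than $s/2$ vertices.
Thus $|F| \ge s^2/2 \ge r^2/8$.
Disjoint unions of copies of $G$ therefore have the required properties. \qed

\end{document}
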